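\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Linearity of weak-2-local symmetric maps]{A short proof of the
linearity of weak-2-local symmetric maps on C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{weak-2-local symmetric maps; 2-local $^*$-derivations; 2-local
$^*$-homomorphisms}

\subjclass[2020]{47B49, 46L05, 46L57, 46K05}

\begin{abstract}
Cabello and Peralta proved that weak-2-local symmetric maps between
C$^*$-algebras are linear. We give a proof of this theorem in a few lines. The
hypothesis is applied only to pairs of the form $h+ik$, $\lambda h+\mu k$, with
$h,k$ self-adjoint and $\lambda,\mu\in\mathbb{C}$, and all that remains is to
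equate real and imaginary parts. As a consequence, we obtain an elementary proof
that 2-local $^*$-homomorphisms and 2-local $^*$-derivations on arbitrary
complex $^*$-algebras are $^*$-homomorphisms and $^*$-derivations, respectively.
\end{abstract}

\maketitle

\section{Introduction}

The theory of 2-local maps asks how much can be said about a mapping which
agrees, on each pair of points, with some member of a prescribed class. Let $X$
and $Y$ be Banach spaces and let $\mathcal{S}$ be a set of linear maps from $X$
into $Y$. An arbitrary mapping $\Delta:X\to Y$ is a \emph{2-local $\mathcal{S}$
map} when any two points $x,y\in X$ admit some $T\in\mathcal{S}$ with
$\Delta(x)=T(x)$ and $\Delta(y)=T(y)$. It is a \emph{weak-2-local $\mathcal{S}$
map} when any $x,y\in X$ and any $\phi\in Y^*$ admit some $T\in\mathcal{S}$ with
$$\phi\Delta(x)=\phi T(x)\quad\hbox{and}\quad\phi\Delta(y)=\phi T(y).$$
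Neither linearity nor continuity of $\Delta$ is assumed, and additivity is
usually the hard part of the problem. Here are some of the known results.

\begin{itemize}
\item 2-local homomorphisms from a complex Banach algebra into $\mathbb{C}$ are
linear and multiplicative (S. Kowalski and Z. S{\l}odkowski \cite{KoSlod});

\item 2-local derivations are derivations on $B(H)$, for $H$ separable and
infinite dimensional (P. \v{S}emrl \cite{Semrl97}), and on every von Neumann
algebra (Sh. Ayupov and K. Kudaybergenov \cite{AyuKuday});

\item 2-local $^*$-homomorphisms from a von Neumann algebra into a C$^*$-algebra
are $^*$-homomorphisms (M. Burgos, F.J. Fern\'andez-Polo, J.J. Garc\'es and
A.M. Peralta \cite{BuFerGarPe});

\item Two recent preprints treat derivations on general C$^*$-algebras: W.
Huang, J. Li and S. Li \cite{HuLiLi} in the 2-local case, and Y. Tian and J. Xu
\cite{TianXu} in the weak-2-local case.
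\end{itemize}

A linear map $T:A\to B$ between C$^*$-algebras is \emph{symmetric} if
$T(a^*)=T(a)^*$ for all $a\in A$. Taking for $\mathcal{S}$ the set of all such
maps, continuous or not, one obtains the \emph{weak-2-local symmetric maps} of
J.C. Cabello and A.M. Peralta. Their main theorem
\cite[Theorem 2.5]{CaPe} says that these maps are linear. The purpose of this
note is to give a much shorter proof of that result (Theorem \ref{t linear}).
\smallskip

The proof in \cite{CaPe} applies the hypothesis to five kinds of pairs. The
pairs $(a,\lambda a)$, $(a,a^*)$ and $(h,h+ik)$, with $h,k$ self-adjoint, give
homogeneity, symmetry and the formula $\Delta(h+ik)=\Delta(h)+i\Delta(k)$.
Additivity is then extracted from the two maps attached to $(a+ia^*,a)$ and
$(a+ia^*,a^*)$, through a chain of identities between imaginary parts. We know
of no shorter proof in the literature. Our argument replaces all these steps by
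one observation: \emph{the value of a symmetric functional at $h+ik$ determines
it on the whole complex span of $h$ and $k$}. So we keep $h+ik$ as one point of
the pair and let the other point run through that span.\smallskip

The closest antecedent is the proof of \cite[Lemma 2.4$(b)$]{CaPe}, which takes
real parts for the pair $(h,h+ik)$; this is the case $(\lambda,\mu)=(1,0)$ of
our computation. The device of freezing one well-chosen point of the pair is
also not new. It goes back at least to \cite{Semrl97}, and it is used in
\cite[Lemma 2.2]{AyuKuday} and \cite[Lemma 2.6]{HuLiLi}. In the introduction of
\cite{TianXu}, two self-adjoint elements $h,b$ which determine the automorphisms
of a separable C$^*$-algebra are merged into $h+ib$, in the same spirit, to deal
with 2-local $^*$-automorphisms. What we add is that this device, applied to
each pair of self-adjoint elements and each symmetric functional, already proves
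the whole theorem of Cabello and Peralta. No result from these papers is used in
our proofs.

\subsection{Notation and background}

We write $A_{sa}$ for the self-adjoint part of a C$^*$-algebra $A$, so that
every $a\in A$ has the form $h+ik$ with $h,k\in A_{sa}$. The symbol $B^*_{sa}$
denotes the set of symmetric functionals in $B^*$, that is, those which are real
on $B_{sa}$. We need the standard fact that $B^*_{sa}$ separates the points of
$B$. Indeed, if $h,k\in B_{sa}$ are not both zero, the Hahn--Banach theorem
gives a bounded real functional $\psi$ on $B_{sa}$ which does not vanish at both
of them. Its complexification $\phi$ lies in $B^*_{sa}$, and
$\phi(h+ik)=\psi(h)+i\psi(k)\neq0$.

\section{Weak-2-local symmetric maps}

The following lemma is the only step in the proof of the theorem which uses the
weak-2-local property.

\begin{lemma}\label{l span}
Let $\Delta:A\to B$ be a weak-2-local symmetric map between C$^*$-algebras. Then
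\begin{equation}\label{eq span}
\Delta(\lambda h+\mu k)=\lambda\Delta(h)+\mu\Delta(k)
\qquad(h,k\in A_{sa},\ \lambda,\mu\in\mathbb{C}).
\end{equation}
\end{lemma}

\begin{proof}
Fix $h,k\in A_{sa}$ and $\phi\in B^*_{sa}$, and write
$\phi\Delta(h+ik)=\alpha+i\beta$ with $\alpha,\beta\in\mathbb{R}$. Given
$\lambda,\mu\in\mathbb{C}$, choose a symmetric linear map $T$ such that $\phi T$
agrees with $\phi\Delta$ at $h+ik$ and at $\lambda h+\mu k$. The numbers
$\phi T(h)$ and $\phi T(k)$ are real and $\phi T(h)+i\phi T(k)=\alpha+i\beta$,
so they are $\alpha$ and $\beta$. Hence
$$\phi\Delta(\lambda h+\mu k)=\phi T(\lambda h+\mu k)=\lambda\alpha+\mu\beta.$$
Here $\alpha$ and $\beta$ do not depend on $(\lambda,\mu)$, and the choices
$(1,0)$ and $(0,1)$ show that $\alpha=\phi\Delta(h)$ and $\beta=\phi\Delta(k)$.
Since $B^*_{sa}$ separates points, \eqref{eq span} follows.
\end{proof}

\begin{theorem}[Cabello--Peralta]\label{t linear}
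If $A$ and $B$ are C$^*$-algebras and $\Delta:A\to B$ is a weak-2-local
symmetric map, then $\Delta$ is linear.
\end{theorem}

\begin{proof}
Let $a=h+ik$ and $a'=h'+ik'$ with $h,k,h',k'\in A_{sa}$, and let
$\lambda\in\mathbb{C}$. By \eqref{eq span},
\begin{align*}
\Delta(\lambda a)&=\lambda\Delta(h)+i\lambda\Delta(k)=\lambda\Delta(a),\\
\Delta(a+a')&=\Delta(h+h')+i\Delta(k+k')\\
&=\Delta(h)+\Delta(h')+i\Delta(k)+i\Delta(k')=\Delta(a)+\Delta(a').\qedhere
\end{align*}
\end{proof}

The proof is now complete. The rest of the note records what else it gives.

\begin{remark}\label{r algebraic}
{\rm The two proofs use neither the products nor the norms. They remain valid,
word for word, when $A$ and $B$ are complex vector spaces with conjugate-linear
involutions and $\phi$ ranges over any family of symmetric linear functionals
which separates the points of $B$. For C$^*$-algebras it therefore suffices to
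assume the hypothesis for pure states. In general, the family of all symmetric
linear functionals will do: in the separation argument of the introduction,
obtain $\psi$ from a basis of the real vector space $B_{sa}$.}
\end{remark}

\begin{remark}
{\rm The symmetry of the interpolating maps cannot be traded for the symmetry of
$\Delta$. On the C$^*$-algebra $\mathbb{C}^2$, put $\Delta(z,0)=(z,0)$, and
$\Delta(z,w)=0$ for $w\neq0$. Then $\Delta(a^*)=\Delta(a)^*$ for all $a$, and,
like every homogeneous map, $\Delta$ agrees with a linear map at any two points.
However, $\Delta(1,1)\neq\Delta(1,0)+\Delta(0,1)$.}
\end{remark}

In \cite[Corollaries 2.8 and 2.9]{CaPe}, the C$^*$-algebra case of the next
result is deduced from linearity with the help of a theorem of Peralta on linear
2-local $^*$-homomorphisms and of Johnson's theorem on Jordan derivations. Both
can be replaced by polarization, a standard device familiar from the theory of
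multiplicative domains. The definition of 2-local maps involves no topology, so
it makes sense for any complex $^*$-algebra.

\begin{corollary}\label{c algebras}
Let $A$ and $B$ be complex $^*$-algebras.
\begin{enumerate}
\item[$(a)$] A 2-local $^*$-homomorphism $\Delta:A\to B$ is a linear
$^*$-homomorphism.
\item[$(b)$] A 2-local $^*$-derivation $\Delta:A\to A$ is a linear
$^*$-derivation.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases $\Delta$ is linear, by Theorem \ref{t linear} and Remark
\ref{r algebraic}, and the pair $(a,a^*)$ gives $\Delta(a^*)=\Delta(a)^*$. Set
$$Q(a,b)=\begin{cases}
\Delta(a^*b)-\Delta(a)^*\Delta(b)&\hbox{in case $(a)$},\\
\Delta(a^*b)-\Delta(a)^*b-a^*\Delta(b)&\hbox{in case $(b)$}.
\end{cases}$$
This map is conjugate-linear in $a$ and linear in $b$, and the hypothesis for
the pair $(a,a^*a)$ says that $Q(a,a)=0$ for all $a$. Expanding $Q(a+b,a+b)$ and
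$Q(a+ib,a+ib)$, we get $Q(a,b)+Q(b,a)=0$ and $Q(a,b)-Q(b,a)=0$. Thus $Q=0$, and
$Q(a^*,b)=0$ is the required product rule.
\end{proof}

\end{document}
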